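\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\I}{\mathcal{I}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}

\title{Groups generated by two bounding pair maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two bounding pair maps either commute or generate a free group, and that the same is true of any two pure braids on an orientable surface. Both problems were left open by Leininger and Margalit.
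\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed connected oriented surface. The Torelli group $\I(S)$ is the kernel of the action of the mapping class group $\Map(S)$ on $H_1(S;\Z)$. It is generated by Dehn twists $\delta_c$ along separating curves and by \emph{bounding pair maps} $\delta_c\delta_{c'}^{-1}$, where $c,c'$ are distinct, disjoint, homologous non-separating curves.

We say that two elements of a group \emph{satisfy the dichotomy} if they commute or generate a free group of rank two. Leininger and Margalit proved the dichotomy for classical pure braids and conjectured it for all pairs in $\I(S)$ \cite[Conjecture 5.1]{LM}. They singled out two bounding pair maps as an unknown case. Margalit's problem list \cite[Section 5]{Ma} records this case again, together with that of a bounding pair map and a separating twist. Three examples show where the difficulty lies.

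\begin{example}
Two separating curves that intersect do so at least twice. Hence their twists generate a free group of rank two \cite{Is,HT}.
\end{example}

\begin{example}\label{ex:cancel}
Let $\tau=\delta_c\delta_{c'}^{-1}$ be a bounding pair map and let $a$ meet each of $c,c'$ once. The two twists partly cancel: $\tau\cdot a$ is different from $a$, yet disjoint from it. So $\langle\tau,\delta_a^m\rangle$ is neither abelian nor free, for every $m\ne0$ \cite[Section 5]{LM}. Here $\delta_a^m\notin\I(S)$.
\end{example}

\begin{example}\label{ex:push}
Suppose each curve of one bounding pair meets each curve of another once. The same cancellation occurs. Nevertheless, Leininger observed that the two maps generate a free group, because they are push maps on a two-holed torus (see \cite[Section 5]{Ma}).
\end{example}

Call a multitwist \emph{homologous} if its curves can be oriented so that they all have the same homology class. The class may be zero, and the powers may have both signs. Our main result is the following.

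\begin{theorem}\label{thm:main}
Let $S$ be a closed oriented surface. Any two homologous multitwists in $\I(S)$ either commute or generate a free group of rank two. In particular, this holds for two bounding pair maps, and for a bounding pair map and a separating twist.
\end{theorem}

All the curves of a multitwist in the Johnson kernel are separating \cite[Appendix]{BBM}, so the theorem also covers any two multitwists in that group.

The proof is by induction on the genus, and the inductive step works for arbitrary mapping classes. For a finite subset $Z$ of a closed connected oriented surface $\Sigma$, let $\I(\Sigma,Z)$ be the group of mapping classes of $(\Sigma,Z)$ that fix $Z$ pointwise and act trivially on $H_1(\Sigma;\Z)$.

\begin{theorem}\label{thm:marked}
Two elements of $\I(\Sigma,Z)$ satisfy the dichotomy whenever their images in $\I(\Sigma)$ do.
\end{theorem}

As a consequence we answer a question of Church, in the way conjectured in \cite[Section 5]{LM}.

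\begin{corollary}\label{cor:braids}
Any two elements of a pure braid group of an orientable surface of finite type either commute or generate a free group of rank two.
\end{corollary}

We do not prove the conjecture for all of $\I(S)$, nor for multitwists whose curves represent several homology classes. However, Lemma \ref{lem:cut} shows that a counterexample of least genus cannot fix a curve.

Earlier work on Theorem \ref{thm:main} avoids the cancellation in Example \ref{ex:cancel}. Ishida \cite{Is} treated Dehn twists. Hamidi-Tehrani \cite{HT} and Leininger \cite{Le} treated positive multitwists. Apart from Example \ref{ex:push}, the closest result is due to Stukow \cite{St}. He assumes that one orientation-reversing involution of a subsurface exchanges the curves of each bounding pair, which turns the maps into Dehn twists of the quotient.

Our approach comes from De Pool's study of braided multitwists \cite{DP}, which builds on an argument of Ivanov \cite[4.2]{Iv}. The idea is to cut a curve into arcs along the multitwist: cancellation can only happen on arcs that join twists of opposite sign. We apply this to arcs that return to the curve they left, and show that one such arc produces another after each twist. For Theorem \ref{thm:marked} we use the tools of \cite{LM}, namely the Birman sequence and theorems of Jaco--Shalen and Kapovich--Weidmann. The proof in \cite{LM} ends with Whittlesey's theorem on Brunnian mapping classes, which is special to the sphere. We replace that step by an argument along an axis in a tree.

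\section{Preliminaries}\label{sec:prelim}

A multicurve $A$ is a set of distinct, disjoint, essential simple closed curves up to isotopy. We write $\tau_A=\prod_{a\in A}\delta_a^{n_a}$ for a multitwist with all $n_a\neq0$. For background see \cite{FM}.

The \emph{dual graph} of $A$ has a vertex for each component of $S\setminus A$ and an edge for each curve. Suppose that $S$ has genus at least two and that the curves of $A$ are homologous. If they are separating, the dual graph is a tree. Otherwise, no edge disconnects the graph but any two edges do, so it is a cycle (possibly of length one). In that case every component of $S\setminus A$ has two boundary circles and positive genus. In a tree or a cycle:
\begin{equation}\label{eq:back}
\text{a path that crosses some edge in both directions must backtrack.}
\end{equation}

For the rest of this section, $S$ is hyperbolic and $A,B$ are geodesic multicurves that \emph{fill}, meaning that every curve has positive intersection number with $A$ or with $B$. Their lifts to $\HH$ are called $A$-\emph{lines} and $B$-\emph{lines}. They cut $\HH$ into compact convex polygons with at least four sides. All definitions and lemmas are symmetric in $A$ and $B$.

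\subsection{Bands and shadows}

Let $b$ be a $B$-line. Its \emph{period} $w$ is the number of points of $A\cap B$ on the curve it covers. Number the $A$-lines crossing $b$ consecutively by integers, which we call \emph{indices}. Indices modulo $w$ name the points of $A\cap B$ on that curve.

Fix a side of $b$. Follow the line of index $j$ from $b$ into this side, and let $\nu(j)$ be the first $B$-line it meets. A \emph{band} is a non-empty level set of $\nu$. Bands are intervals of integers, because $A$-lines are disjoint. They have at most $w$ elements, because a non-trivial deck translation along $b$ preserves no other line. A \emph{breakpoint} is a point of $\Z+\half$ that lies between two consecutive bands. The set of breakpoints of a side is non-empty and $w$-periodic.

Let $\xi\in\partial\HH$ lie strictly on this side of $b$. Its \emph{position} on $b$ is $j$ if it is an endpoint of the line of index $j$. It is $j+\half$ if $\xi$ lies between the endpoints of the lines $j$ and $j+1$.

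\begin{definition}
Suppose that $\xi$ belongs to the closed arc of $\partial\HH$ that some $\nu(j)$ separates from $b$, and that the band of $j$ is $\{r,\dots,s\}$. Then the \emph{shadow} of $\xi$ on $b$ is the real interval $F_b(\xi)=[r-\half,s+\half]$. If there is no such $j$, then $F_b(\xi)$ consists only of the position of $\xi$, which is then a breakpoint.
\end{definition}

We will use the following facts without comment. The shadow of $\xi$ contains its position. The endpoints of a shadow are breakpoints, and its interior contains none. A shadow containing an integer $j$ lies in $(j-w,j+w)$. We write $F<j$ to mean $\max F<j$.

The next lemma transfers information from a line to one that crosses it.

\begin{lemma}\label{lem:corner}
Let $a,b$ be crossing lines, each having index $0$ on the other, and let $\xi\in\partial\HH$ not be an endpoint of $b$.
\begin{enumerate}
\item If $0\notin F_b(\xi)$, then the position of $\xi$ on $a$ is $\pm\half$, according to the side of $b$ on which $\xi$ lies.
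\item If the position of $\xi$ on $b$ has absolute value at least $1$, then $0\in F_a(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the point $\xi$ lies strictly between $b$ and the next line crossing $a$. In (2), it lies in the closed arc that the next line crossing $b$ separates from $a$.
\end{proof}

\subsection{The action of a multitwist}

Represent $\tau_B$ by a homeomorphism supported in thin collars of $B$. For each component $R$ of the complement of the $B$-lines, one lift of this homeomorphism is the identity on $R$ outside the collars. Let $t_R$ be its extension to $\partial\HH$.

\begin{lemma}\label{lem:twist}
Let $b$ be a line in $\partial R$, numbered according to the boundary orientation. Let $w$ be its period and $n$ its power in $\tau_B$. If $b$ strictly separates $\xi$ from $R$, then it also separates $t_R(\xi)$ from $R$, and
\[F_b(t_R(\xi))=F_b(\xi)+\varepsilon nw.\]
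The sign $\varepsilon=\pm1$ depends only on the convention for Dehn twists.
\end{lemma}

\begin{proof}
Let $R'$ be the component on the other side of $b$. Then $t_R=\beta^{\varepsilon n}t_{R'}$, where $\beta$ is the deck translation along $b$ that adds $w$ to the indices. The map $t_{R'}$ fixes the limit set of $R'$ pointwise, and so it preserves the arc cut off by each line in $\partial R'$. Such a line is either some $\nu(j)$, or it cuts off an arc on which the position is constant. Thus $t_{R'}$ does not change shadows.
\end{proof}

So the other twists, whatever their signs, can only move a point within one band.

\begin{remark}
The size of the bands matters. We do not use the exact formula for $i(a,\tau\cdot a)$ in \cite[Proposition 2.2]{DP}, which needs a correction when there are many parallel arcs. Indeed, take $\tau,a$ as in Example \ref{ex:cancel}, and let $a_n=\delta_a^n\cdot e$ with $i(a,e)=1$. That formula gives $i(a_n,\tau\cdot a_n)/n^2\to2$. By continuity of intersection numbers, the limit is $i(a,\tau\cdot a)=0$.
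\end{remark}

\section{Proof of Main Result}

We begin with multitwists that fill. In this case they need not lie in the Torelli group.

\begin{proposition}\label{prop:fill}
Let $\tau_A,\tau_B$ be homologous multitwists on a closed surface $S$ of genus at least two. If $A$ and $B$ fill $S$, then $\langle\tau_A,\tau_B\rangle$ is free of rank two.
\end{proposition}

We keep these hypotheses, and the notation of Section \ref{sec:prelim}, until the end of Section \ref{sec:fill}.

\subsection{Waves and pinches}\label{sec:waves}

The points of $A\cap B$ divide $A$ and $B$ into \emph{segments}. Borrowing a term from Heegaard diagrams, a \emph{wave of} $A$ is a segment of $A$ whose two ends arrive at the same side of the same curve of $B$. Waves of $A$ are exactly the backtracks of $A$ in the dual graph of $B$.

The ends of a wave are distinct. They are not joined by a segment of $B$ either: since $S$ is orientable, the two segments would form the whole boundary of a complementary polygon.

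Lift a wave of $A$ to the arc of an $A$-line $a$ between consecutive $B$-lines $b_1,b_2$. Let $R$ be the component of the complement of the $B$-lines that contains this arc. Some deck transformation preserves $R$ and sends $b_1$ to $b_2$. We use it to match the numberings of $b_1$ and $b_2$. If $w$ is their period, we can choose it so that
\begin{equation}\label{eq:xy}
a\text{ has index $x$ on $b_1$ and index $y$ on $b_2$, with }2\le y-x\le w-2.
\end{equation}
Oriented by these numberings, $b_1$ and $b_2$ cross $a$ in opposite directions.

\begin{lemma}\label{lem:wave}
Consider a wave of $A$ with ends on a curve $c\in B$.
\begin{enumerate}
\item Each of the two arcs of $c$ between the ends contains a wave of $B$.
\item The side of $c$ at which the wave arrives has at least four breakpoints per period.
\end{enumerate}
\end{lemma}

\begin{proof}
At the two ends, $c$ crosses the same curve of $A$ in opposite directions. So (1) follows from \eqref{eq:back}.

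The lines that cross both $b_1$ and $b_2$ form a band $\{x-p,\dots,x+r\}$ on $b_1$ and a band $\{y-r,\dots,y+p\}$ on $b_2$. For $-p\le i\le r$, the points $x+i$ and $y-i$ are the ends of a wave, so $y-x-2i\not\equiv0,\pm1\pmod w$. Therefore $y-x-2i$ stays in $[2,w-2]$. The two bands are thus disjoint and non-adjacent modulo $w$, which proves (2).
\end{proof}

The hardest case for us is that of a band covering almost a whole period.

\begin{definition}
Let $q\in A\cap B$ have index $j$ on a curve of $A$ with period $w$. We call $q$ a \emph{pinch of} $A$ if, on at least one side of this curve, every breakpoint is congruent to $j\pm\half$ modulo $w$.
\end{definition}

If $q$ is not a pinch of $A$, then each side has a breakpoint in $(j+1,j+w-1)$. By Lemma \ref{lem:wave}, a side at which a wave arrives produces no pinches.

\begin{lemma}\label{lem:three}
Suppose the dual graph of $A$ is a cycle. Then the segments of $B$ in any component $Y$ of $S\setminus A$ belong to at least three isotopy classes of arcs.
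\end{lemma}

\begin{proof}
The segments cut $Y$ into disks, and they still do if we keep one from each class. So the number of classes is at least $1-\chi(Y)\geq3$.
\end{proof}

\begin{lemma}\label{lem:start}
Suppose $A$ or $B$ has a wave. Then, after possibly exchanging $A$ and $B$, there is a wave of $A$ neither of whose ends is a pinch of $A$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:wave}, both multicurves have waves.

Suppose one of the dual graphs, say that of $B$, is a tree. Take a wave of $B$, with ends on $c\in A$. Only one side of $c$ can produce pinches. So $c$ contains at most two pinches of $A$, and if there are two they are adjacent. Hence one arc of $c$ between the ends of the wave has no pinch in its interior. The interior crossings of this arc trace a non-constant closed path in the tree. This path backtracks, which gives the required wave.

Suppose both dual graphs are cycles. Among the curves of $A$ containing the ends of a wave of $B$, choose $c$ with the largest period. By Lemma \ref{lem:wave} it contains a wave of $A$, so it suffices to show that it has no pinch. If it had one, some side of $c$ would have at most two bands per period, and no wave would arrive there. Let $Y$ be the component of $S\setminus A$ on that side, and let $c'$ be the curve at the other boundary circle of $Y$. The segments leaving that side of $c$ all end on the other circle, and they form at most two isotopy classes. By Lemma \ref{lem:three}, some further segment has both ends on the other circle. Then $c'$ contains the ends of a wave and has larger period than $c$, a contradiction.
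\end{proof}

\subsection{Waves survive twisting}

\begin{definition}\label{def:follow}
A geodesic $\gamma\subset\HH$ \emph{follows a wave of} $A$ if there is a lifted wave, on a line $a$ between lines $b_1,b_2$ of period $w$, with the following properties. First, $\gamma$ crosses $b_1$ and $b_2$. Let $\xi_i$ be the endpoint of $\gamma$ beyond $b_i$, and let $q_i\in S$ be the image of $a\cap b_i$. Then, giving $a$ index $0$ on both lines:
\begin{enumerate}
\item[(W1)] $0\in F_{b_1}(\xi_1)$, and $q_1$ is not a pinch of $A$;
\item[(W2)] $F_{b_2}(\xi_2)\subset(-w,w)$;
\item[(W3)] if $q_2$ is a pinch of $A$, then it is not a pinch of $B$, and $F_{b_2}(\xi_2)$ meets $[-\half,\half]$.
\end{enumerate}
\end{definition}

The conditions do not depend on the directions of the numberings. Note also that an end with the property in (W1) has the properties in (W2) and (W3).

\begin{proposition}\label{prop:step}
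If $\gamma$ follows a wave of $A$ and $k\neq0$, then some lift of $\tau_B^k$ sends the endpoints of $\gamma$ to those of a geodesic that follows a wave of $B$.
\end{proposition}

\begin{proof}
Take $a,b_i,\xi_i,q_i$ as in Definition \ref{def:follow}, and $R$ as in Section \ref{sec:waves}. Let $t_R$ be the corresponding lift of $\tau_B^k$, and set $\eta_i=t_R(\xi_i)$. The lines $b_1,b_2$ cover the same curve, so they have the same power. By Lemma \ref{lem:twist}, we may direct the numberings in \eqref{eq:xy} so that $t_R$ translates both shadows by $-Nw$, with $N\ge1$.

Breakpoints on $b_1,b_2$ will be those of the sides facing away from $R$. They are the same for both lines. By Lemma \ref{lem:wave}, they alone determine the pinches of $B$ on this curve. Put $m_i=\max F_{b_i}(\xi_i)$. By (W1), $m_1$ is the first breakpoint after $x$, so $m_1<x+w$. By (W2), $m_2<y+w$. Moreover,
\[\max F_{b_i}(\eta_i)\le m_i-w.\]

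\emph{Step 1: choosing an arc between the ends of the wave.} We will rename $(b_1,\eta_1)$ and $(b_2,\eta_2)$, in some order, as $(b',\eta')$ and $(b'',\eta'')$, and possibly shift a numbering by $w$. We claim this can be done so that $a$ has index $v$ on $b'$ and index $u$ on $b''$, where $2\le v-u\le w-2$, and:
\begin{enumerate}
\item[(a)] $F_{b'}(\eta')<u$ and $F_{b''}(\eta'')<u$;
\item[(b)] none of the points $u+1,\dots,v-1$ is a pinch of $B$;
\item[(c)] if the point $u$ is a pinch of $A$, then $F_{b'}(\eta')<u-1$ and $F_{b''}(\eta'')<u-1$.
\end{enumerate}

Suppose first that $m_2<x+w$ and that $(y,x+w)$ contains a breakpoint. Take $b'=b_2$, $b''=b_1$, $u=x$ and $v=y$. Then (a) is immediate. The breakpoint in $(y,x+w)$ gives (b). Condition (c) is vacuous by (W1).

Otherwise, either $m_2>x+w$ or $(y,x+w)$ contains no breakpoint. In both cases $(x,y)$ contains a breakpoint; in the first case $m_2-w$ is one. So $m_1<y$. Take $b'=b_1$ with its indices increased by $w$, and take $b''=b_2$, $u=y$ and $v=x+w$. Then
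\[\max F_{b'}(\eta')\le m_1,\qquad\max F_{b''}(\eta'')\le m_2-w,\]
so (a) holds. The breakpoint in $(x,y)$ gives (b).

For (c), assume that $q_2$ is a pinch of $A$. By (W3), $\min F_{b_2}(\xi_2)\le y+\half$. It follows that $(y+1,x+w)$ contains no breakpoint: if $m_2>x+w$ this interval lies inside $F_{b_2}(\xi_2)$, and in the other case this is assumed. Thus the first breakpoint after $y+1$ is $m_1+w$, and $m_2\le m_1+w$. By (W3) again, $q_2$ is not a pinch of $B$, so $m_1+w<y+w-1$. Hence $m_2-w\le m_1<u-1$, which is (c).

\emph{Step 2: finding the new wave.} Let $a_j$ be the line of index $j$ on $b'$, so that $a_v=a$. Use the numbering of $b'$ to speak of the lower and upper sides of $a_j$. By (a), $\eta'$ is strictly on the lower side of $a_u$. Since $b'$ and $b''$ cross $a$ in opposite directions, (a) also shows that $\eta''$ is strictly on the upper side of $a_v$. So the geodesic $\gamma'$ from $\eta'$ to $\eta''$ crosses all of $a_u,\dots,a_v$.

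By Lemma \ref{lem:wave}, there is $j$ with $u\le j<v$ such that the arc of $b'$ between $a_j$ and $a_{j+1}$ covers a wave of $B$. We show that $\gamma'$ follows it. For this wave, conditions (W1)--(W3) are read with $A$ and $B$ exchanged.

Any end of the new wave other than $u$ and $v$ satisfies (W1), by (b) and Lemma \ref{lem:corner}(2). Since $v-u\ge2$, there is at least one such end. It remains to check (W2) and (W3) at the other end, when that end is $u$ or $v$. These two points are $q_1,q_2$ in some order, so neither is a pinch of both multicurves. Only the conditions on shadows are left. Let $w'$ be the common period of $a_u$ and $a$.

\emph{Step 3: the end $u$.} Give $b'$ index $0$ on $a_u$, and let $F=F_{a_u}(\eta')$. By (a) and Lemma \ref{lem:corner}(1), $F$ contains $\half$ or $-\half$. This gives (W3). If $u$ is a pinch of $A$, then $0\in F$ by (c) and Lemma \ref{lem:corner}(2). If it is not, then each side of $a_u$ has breakpoints in $(1,w'-1)$ and in $(1-w',-1)$. In both cases $F\subset(-w',w')$, which is (W2).

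\emph{Step 4: the end $v$.} Give $b'$ index $0$ and $b''$ index $1$ on $a$, and let $F=F_a(\eta'')$. By (a) and Lemma \ref{lem:corner}(1) for the lines $a$ and $b''$, we have $\tfrac32\in F$.

Suppose $F_{b''}(\eta'')<u-1$. Then $1\in F$ by Lemma \ref{lem:corner}(2). So $\half\in F$, and (W3) holds. Condition (W2) can only fail if the band of $1$ is $\{1,\dots,w'\}$. But then both $q_1$ and $q_2$ would be pinches of $A$, and $q_1$ is not.

Otherwise $\max F_{b''}(\eta'')=u-\half$. This breakpoint is not congruent to $v\pm\half$ modulo $w$. So $v$ is not a pinch of $B$, and (W3) is vacuous. By (c), the point $u$ is not a pinch of $A$. It has index $1$ on $a$, so each side of $a$ has breakpoints in $(2,w')$ and in $(2-w',0)$. Since $\tfrac32\in F$, we get (W2).
\end{proof}

\subsection{Filling multitwists generate free groups}\label{sec:fill}

\begin{proof}[Proof of Proposition \ref{prop:fill}]
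Consider a non-trivial reduced word in $\tau_A,\tau_B$. After conjugating, we may assume that it begins and ends with non-zero powers of $\tau_B$. If it represents the identity, then each of its lifts acts on $\partial\HH$ as a deck transformation. It is therefore enough to find a lift that sends a geodesic crossing no $A$-line to a geodesic crossing some $A$-line.

\emph{Case 1: there is a wave.} Name the multicurves as in Lemma \ref{lem:start}, and let $\gamma$ be an $A$-line through a lift of the wave found there. Then $\gamma$ follows that wave and crosses no $A$-line. Apply Proposition \ref{prop:step} to each power in the word in turn, alternating the roles of $A$ and $B$. The last geodesic follows a wave of $B$, so it crosses an $A$-line.

\emph{Case 2: there are no waves.} Each curve then traces a closed path without backtracks in the dual graph of the other multicurve. So both dual graphs are cycles, and every segment joins the two boundary circles of the component containing it. By Lemma \ref{lem:three}, every side of every curve has at least three bands per period. Hence every shadow on a line of period $w$ has length at most $w-2$.

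Since $\chi(S)<0$, some complementary polygon $P\subset\HH$ has at least six sides. Let $\ell_0,\ell_1,\dots$ be the lines containing its sides, labelled cyclically, with $\ell_0$ a $B$-line. As there are no waves, the $B$-sides of $P$ project alternately to the two boundary circles of a component of $S\setminus B$. The same holds for the $A$-sides. Thus $\ell_i$ and $\ell_{i+4}$ are distinct lines covering the same curve.

Give $\ell_{i-1}$ and $\ell_{i+1}$ the indices $0$ and $1$ on $\ell_i$. Say that $\xi\in\partial\HH$ is \emph{near} $\ell_i$ if $\ell_i$ strictly separates it from $P$ and its position on $\ell_i$ lies in $[-\half,\tfrac32]$. In that case $F_{\ell_i}(\xi)\subset[\tfrac32-w,w-\half]$.

Take a non-zero power of the multitwist to which $\ell_i$ belongs, and apply its lift $t_R$ with $R\supset P$. By Lemma \ref{lem:twist}, the new shadow lies in $[\tfrac32,\infty)$ or in $(-\infty,-\half]$, according to the sign of the twist along $\ell_i$. By Lemma \ref{lem:corner}(1), $t_R(\xi)$ is near $\ell_{i+1}$ or near $\ell_{i-1}$, respectively. The sign is the same for $\ell_i$ and $\ell_{i+4}$. So two points near $\ell_i,\ell_{i+4}$ are sent to two points near $\ell_j,\ell_{j+4}$, with $j=i\pm1$.

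Now let $\gamma$ join the endpoint of $\ell_1$ beyond $\ell_0$ to the endpoint of $\ell_5$ beyond $\ell_4$. These points are near $\ell_0$ and $\ell_4$. Both lie in the closure of one component of the complement of the $A$-lines, so $\gamma$ crosses no $A$-line. After applying the word, its endpoints are near two $A$-lines $\ell_j,\ell_{j+4}$, and it crosses both.
\end{proof}

\subsection{Forgetting marked points}

We turn to Theorem \ref{thm:marked}. We need two published results.

\begin{theorem}[Jaco--Shalen {\cite[Theorem VI.4.1]{JS}}]\label{thm:JS}
A two-generator subgroup of the fundamental group of an atoroidal Haken $3$-manifold is free, free abelian, or of finite index.
\end{theorem}

\begin{theorem}[Kapovich--Weidmann {\cite[Theorem 1]{KW}}]\label{thm:KW}
Let a group act on a simplicial tree without inversions and with non-trivial edge stabilizers. Let $G$ be a torsion-free two-generator subgroup that is neither free nor abelian. Then $G$ has a generating pair $f,g$ such that a non-zero power of $f$ shares a fixed point with a non-zero power of $g$ or of $gfg^{-1}$.
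\end{theorem}

We also use that the elements of $\I(\Sigma,Z)$ are \emph{pure}. That is, if one preserves a multicurve, then it preserves each curve and each of its sides, and the class it induces on each complementary component is trivial or of infinite order. For $Z=\emptyset$ this is in \cite[Chapter 1]{Iv}. The general case follows by replacing a disk around each marked point by a one-holed torus. In particular, $\I(\Sigma,Z)$ is torsion-free.

If $\chi(\Sigma\setminus Z)<0$ and $p\notin Z$, we have the Birman exact sequence
\begin{equation}\label{eq:birman}
1\to\pi\to\I(\Sigma,Z\cup\{p\})\to\I(\Sigma,Z)\to1,\qquad\pi=\pi_1(\Sigma\setminus Z,p).
\end{equation}
Fix an abelian subgroup $\bar\Gamma<\I(\Sigma,Z)$, and let $\Gamma$ be its preimage. By \cite{BLM} and purity, $\bar\Gamma$ preserves a multicurve $C$, possibly empty, with the following property. On each component of $\Sigma\setminus(Z\cup C)$, it induces either the trivial group or an infinite cyclic pseudo-Anosov group.

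The group $\Gamma$ acts on the tree $T$ dual to the lifts of $C$ to the universal cover of $\Sigma\setminus Z$. By purity, it acts trivially on the graph $T/\pi$, and without inversions. The stabilizer in $\pi$ of an edge is the infinite cyclic group generated by a loop around the corresponding curve.

For a vertex $v$ over a component $Y$, the stabilizer $\Gamma_v$ acts by conjugation on $\Gamma_v\cap\pi=\pi_1(Y)$. Let $K_v$ be the kernel of this action. Then $K_v$ fixes every edge at $v$. Also $K_v\cap\pi=1$, because $\pi_1(Y)$ has trivial centre. In other words,
\begin{equation}\label{eq:unique}
\text{two elements of $K_v$ with the same image in $\bar\Gamma$ are equal.}
\end{equation}

\begin{lemma}\label{lem:tree}
The action of $\Gamma$ on $T$ has the following properties.
\begin{enumerate}
\item Any two elements of $\Gamma_v$ satisfy the dichotomy.
\item Edge stabilizers are abelian.
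\item An element that fixes two distinct edges at $v$ lies in $K_v$.
\item $\Fix(h^k)=\Fix(h)$ for all $h\in\Gamma$ and $k\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=\Gamma_v/K_v<\Aut(\pi_1(Y))$. Commutators in $\Gamma$ lie in $\pi$, so two elements of $\Gamma_v$ commute if their images in $Q$ do. The group $Q$ is either $\pi_1(Y)$ or $\pi_1(M)$, where $M$ is the mapping torus of a pseudo-Anosov map $\phi$ of $Y$. By \cite{Th}, $M$ is hyperbolic of finite volume.

Two-generator subgroups of $\pi_1(Y)$ are free. In the second case, $\phi$ fixes the punctures of $Y$ and acts trivially on the homology of the surface obtained by filling them in. So the coinvariants of $\phi$ on $H_1(Y;\mathbb{Q})$ have dimension at least two, whether $Y$ is planar or has positive genus. Hence $M$ and its finite covers have first Betti number at least three. No two-generator subgroup of $\pi_1(M)$ can then have finite index, and Theorem \ref{thm:JS} gives (1).

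In both cases $Q$ is a torsion-free Fuchsian or Kleinian lattice, and the edges at $v$ correspond to distinct parabolic fixed points. Their stabilizers in $Q$ are abelian and intersect pairwise trivially. This gives (2) and (3).

If $h^k$ fixes a point, then so does $h$. So if (4) fails, $h$ fixes a vertex $v$ and moves an edge $e$ at $v$ that $h^k$ fixes. Then $h^k$ fixes $e$ and $he$, so it lies in $K_v$. As $Q$ is torsion-free, $h\in K_v$. Thus $h$ fixes $e$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:abelian}
Any two elements of $\Gamma$ satisfy the dichotomy.
\end{proposition}

\begin{proof}
Suppose a two-generator subgroup $G<\Gamma$ is neither free nor abelian. By Lemma \ref{lem:tree}(1), it fixes no point of $T$. By Theorem \ref{thm:KW} and Lemma \ref{lem:tree}(4), it has generators $f,g$ such that $f$ fixes two points $z$ and $gz$. If $g$ had a fixed point, then $G$ would fix the midpoint of $[z,gz]$. So $g$ translates an axis by some $\ell\ge1$, and $f$ fixes an interval of length at least $\ell$ in this axis.

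Put $f_i=g^ifg^{-i}$. All conjugates of $f$ in $\Gamma$ have the same image in $\bar\Gamma$, and $f_0\ne f_1$. Let $I$ be the intersection of $\Fix(f_0)$ with the axis. By Lemma \ref{lem:tree}(3), $f_0\in K_v$ for each interior vertex $v$ of $I$, and $f_1\in K_v$ for each interior vertex $v$ of $gI$. By \eqref{eq:unique}, $I$ and $gI$ share no interior vertex. So we can label the vertices of the axis by $v_j$, with $gv_j=v_{j+\ell}$, in such a way that $I=[v_0,v_{\ell+1}]$ or $I=[v_0,v_\ell]$.

\emph{Case 1: $I=[v_0,v_{\ell+1}]$.} Here $f_0\in K_{v_j}$ for $1\le j\le\ell$, and $f_1\in K_{v_{\ell+1}}$. Both elements fix the edge $e=[v_\ell,v_{\ell+1}]$. So $f_0^{-1}f_1\in\pi$ is a non-zero power of a loop around the curve $c\in C$ dual to $e$.

Choose $h\in\pi$ with $hv_1=v_{\ell+1}$. By \eqref{eq:unique}, $f_1=hf_0h^{-1}$. Since $f_0$ acts trivially on $H_1(\Sigma;\Z)$, the loop $f_0^{-1}f_1=(f_0^{-1}hf_0)h^{-1}$ is null-homologous in $\Sigma$. Hence $c$ is separating.

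The interval $[v_1,v_{\ell+1}]$ projects to a closed path in $T/\pi$, which must cross the separating edge $c$ at least twice. So $e=h'e'$ for some $h'\in\pi$ and some edge $e'\subset[v_1,v_\ell]$. The element $f_0$ lies in $K_v$ for both endpoints $v$ of $e'$. Therefore $h'f_0h'^{-1}\in K_{v_\ell}\cap K_{v_{\ell+1}}$. By \eqref{eq:unique} this element equals both $f_0$ and $f_1$, a contradiction.

\emph{Case 2: $I=[v_0,v_\ell]$.} Let $e^-=[v_{\ell-1},v_\ell]$ and $e^+=[v_\ell,v_{\ell+1}]$. The element $f_0$ fixes $e^-$ but not $e^+$. By Lemma \ref{lem:tree}(3), $e^-$ is the only edge at $v_\ell$ that it fixes. Likewise, $e^+$ is the only one that $f_1$ fixes. So $f_0$ and $f_1$ do not commute, and by Lemma \ref{lem:tree}(1) they form a basis of a free group $H$. The stabilizers of $e^-$ and $e^+$ in $H$ are abelian, so they are $\langle f_0\rangle$ and $\langle f_1\rangle$. These are not conjugate in $H$. Thus $e^-$ and $e^+$ lie in different $H$-orbits.

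Make the axis into a graph of groups. Assign $\langle f_{i-1},f_i\rangle$ to $v_{i\ell}$. Assign $\langle f_i\rangle$ to all edges and vertices strictly between $v_{i\ell}$ and $v_{(i+1)\ell}$. The fundamental group $L$ is free on symbols $f_i$, $i\in\Z$. It maps to $\Gamma$, and its Bass--Serre tree maps equivariantly to $T$. By the previous paragraph this map of trees is locally injective, and hence injective. So the kernel of $L\to\Gamma$ lies in a vertex group, and is trivial.

Thus the $f_i$ freely generate a normal subgroup of $G$. A non-zero power of $g$ shifts this basis, so it does not lie in that subgroup. It follows that $f,g$ freely generate $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:marked}]
Add the marked points one at a time. If $\chi(\Sigma\setminus Z)\ge0$, then $\I(\Sigma,Z\cup\{p\})$ is trivial. Otherwise consider \eqref{eq:birman}. If the images of two elements generate a free group of rank two, then so do the elements. If the images commute, apply Proposition \ref{prop:abelian} with $\bar\Gamma$ the group that the images generate.
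\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:braids}]
We may replace boundary components by punctures. For a surface of negative Euler characteristic, the pure braid group embeds in the kernel of some map $\I(\Sigma,Z)\to\I(\Sigma)$ \cite[Chapter 9]{FM}, and Theorem \ref{thm:marked} applies. For the sphere, plane, annulus and torus, the pure braid group is either abelian, or the direct product of an abelian group and a pure braid group of the thrice-punctured sphere or once-punctured torus. An abelian direct factor does not affect the dichotomy.
\end{proof}

\subsection{Cutting along a curve}

Let $d$ be an essential curve on the closed surface $S$. Cutting along $d$ and capping with disks gives one or two closed surfaces $\Sigma$, of smaller genus than $S$. An element of $\I(S)$ that fixes $d$ preserves its sides. It therefore induces an element of each $\I(\Sigma,Z)$, where $Z$ is the set of centres of the disks, and hence an element of each $\I(\Sigma)$.

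\begin{lemma}\label{lem:cut}
Suppose $f,g\in\I(S)$ both fix $d$. If the elements they induce in each $\I(\Sigma)$ satisfy the dichotomy, then so do $f$ and $g$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:marked}, the elements induced in each $\I(\Sigma,Z)$ satisfy the dichotomy. If one such pair generates a free group of rank two, we are done. Otherwise $[f,g]$ is a power of $\delta_d$, which commutes with $f$ and $g$. Then $\langle f,g\rangle$ is torsion-free and nilpotent. Solvable subgroups of $\Map(S)$ are virtually abelian \cite{BLM}, and a virtually abelian torsion-free nilpotent group is abelian.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on the genus. In genus at most one, $\I(S)$ is trivial. So let $S$ have genus at least two, and let $\tau_A,\tau_B\in\I(S)$ be homologous multitwists. If $A$ and $B$ fill, apply Proposition \ref{prop:fill}.

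Otherwise, some curve $d$ is disjoint from both; it may belong to $A$ or $B$. Let $\Sigma$ be a surface obtained by cutting along $d$ and capping. Two curves in the corresponding component of $S\setminus d$ that are homologous in $S$ are also homologous in $\Sigma$. So, after discarding inessential curves and merging parallel ones, $\tau_A$ and $\tau_B$ induce homologous multitwists in $\I(\Sigma)$, possibly trivial. These satisfy the dichotomy by induction. By Lemma \ref{lem:cut}, so do $\tau_A$ and $\tau_B$.
\end{proof}

\end{document}
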